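\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\II}{\mathrm{II}}
\newcommand{\se}{\mathsf e}
\newcommand{\sm}{\mathsf m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
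\numberwithin{equation}{section}

\begin{document}
\title{Stochastic homogenization of bending plates\\ without uniform ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the nonlinear bending theory of a random plate with holes and arbitrarily soft regions, provided a thick part of the material has positive effective conductivity. Under finite range of dependence this happens exactly when the cell formula is positive definite. For general ergodic media homogenization can fail: we construct a perforated plate with a positive definite cell formula and no $\Gamma$-limit.
\end{abstract}

\noindent{\bf Keywords:} elasticity, dimension reduction, stochastic homogenization, percolation, perforated domains.

\section{Introduction}

Friesecke, James and M\"uller \cite{FJM} obtained Kirchhoff's nonlinear plate theory as a $\Gamma$-limit of three-dimensional elasticity. If a plate of thickness $h$ carries a periodic microstructure of size $\eps$, the limit depends on how the two lengths compare. We refer to \cite{HNV} for $h\gtrsim\eps$, to \cite{V} for $\eps^2\ll h\ll\eps$, to \cite{CC} for $h\ll\eps^2$, and to \cite{NO} for inextensible plates. Hornung, Pawelczyk and Vel\v ci\'c \cite{HPV} passed from periodic to stationary ergodic media. For $h/\eps\to\gamma\in(0,\infty)$ they showed that the limit is almost surely Kirchhoff's functional, with a quadratic form given by a linear cell problem.

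In these works the stiffness lies between two positive constants. The lower bound is needed from the start, since the geometric rigidity estimate is applied on every cube of side $h$. This excludes perforated sheets and the media of percolation theory. Periodically perforated plates are treated in the linearized regime in \cite{CGO}. For random holes one usually constructs extension operators, which requires quantitative information on the holes and on the connectivity of the material \cite{JKO,Heida}. Scalar problems can be homogenized without extensions \cite{Zh}, but the truncations used in that theory are not available in elasticity. Linear elasticity with unbounded stiffness is studied in \cite{DG}, under moment bounds on the stiff clusters.

We ask when the theorem of \cite{HPV} survives without uniform ellipticity, and we obtain three answers.
\begin{enumerate}[(1)]
\item \emph{Conduction suffices.} Let the stiffness be bounded above, with holes and soft regions allowed. If the points that have a disc of material of fixed radius around them form a network with positive effective conductivity, then compactness and $\Gamma$-convergence hold (Theorems~\ref{thm:lower} and~\ref{thm:upper}). We assume no mixing and no moment bounds on the holes, on the Lipschitz constants or on the inverse stiffness. The limit deformations are isometries even if the homogenized sheet has no stiffness against stretching (Example~\ref{ex:soft}).
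\item \emph{Under finite range of dependence this is sharp.} The conduction condition is then equivalent to positive definiteness of the cell formula (Theorem~\ref{thm:finite}). For the standard percolation models, Kirchhoff's theory therefore holds up to the percolation threshold.
\item \emph{Under ergodicity alone, homogenization can fail.} There is a homogeneous isotropic plate with random slits whose cell formula is positive definite and whose energies almost surely have no $\Gamma$-limit (Theorem~\ref{thm:slits}). The same can happen for a plate with sparse rigid discs (Theorem~\ref{thm:discs}). Thus neither the thickness of the conducting part nor the upper bound on the stiffness can simply be dropped.
\end{enumerate}

Two observations replace the missing rigidity estimate. First, a divergence-free current in the material can carry a couple. The resulting stress measures the gradient of the local rotation, also for large deformations. The comparison of bending with conduction is familiar from the physics of random networks \cite{KW}. Second, the optimal stress of the cell problem differs from such a current stress by a limit of superpositions of compactly supported self-stresses (Theorem~\ref{thm:decomp}). Each of these sees only a bounded piece of the plate, where one may linearize. The proof of this decomposition is planar and is given in the appendix. It cuts the plate along a level curve of the stream functions of the currents, a weighted variant of the selection of good spheres in \cite{BS}.

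The counterexamples use rare structures on widely separated scales, as does Ziliotto's example for Hamilton--Jacobi equations \cite{Zi}. The first rests on buckling, whose role in nonlinear homogenization was shown by M\"uller \cite{Mu}. The second rests on the developability of isometric immersions.

Like \cite{HPV}, we work with $\gamma\in(0,\infty)$. We assume in addition that the linearized material is symmetric under reflection in the midplane, as every isotropic material is. The scaling $h\sim\eps^2$ is not treated here.

\subsection*{Notation}
We write $I=(-\frac12,\frac12)$, $x=(x',x_3)$ and $\nabla_\eta=(\partial_1,\partial_2,\eta^{-1}\partial_3)$. The number $\gamma\in(0,\infty)$ is fixed, and $\se(v)=\sym\nabla_\gamma v$. Points of the plane are also called $x,y,z$, and $B_r(x)$ is a disc. We set $v^\perp=\mathsf Rv=(-v_2,v_1)$ and $\nabla^\perp=\mathsf R\nabla$. The indices $\alpha,\beta$ run over $1,2$, and $\dv$ acts on rows. The map $\iota$ embeds $2\times2$ matrices as upper left blocks of $3\times 3$ matrices. In weighted norms $0/0=0$.

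\section{Stationary strains and stresses}

\subsection{Probability framework}
Let $(\Omega,\mathcal F,P)$ be a countably generated probability space with a jointly measurable, measure preserving, ergodic action $(T_x)_{x\in\R^2}$. For $f$ defined on $\Omega$, or on $\Omega\times I$, put $f_\omega(x)=f(T_x\omega)$ and $f^\eps(x)=f(T_{x/\eps}\omega)$. Derivatives and convolutions of $f$ are those of its realizations $f_\omega$.

We use the ergodic theorem in the following form \cite[Chapter 7]{JKO}. If $f\in L^1(\Omega)$, then almost surely $f^\eps\wto\E f$ weakly in $L^1_{\rm loc}$. In particular, $f^\eps$ is locally equi-integrable along every sequence $\eps\to0$. We apply this only to countably many functions, none of which depends on the deformations under consideration.

Let $\cD$ be the space of bounded measurable functions on $\Omega\times I$ whose realizations are $C^1$, with derivatives bounded uniformly in $\omega$. For an integrable vector field $\sigma$ on $\Omega\times I$,
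\begin{equation}\label{eq:equil}
\E\int_I\sigma\cdot\nabla_\gamma\phi=0\quad\forall\phi\in\cD
\quad\Longleftrightarrow\quad
\text{a.s. }\int\sigma_\omega\cdot\nabla_\gamma v=0\quad\forall v\in C_c^\infty(\R^2\times\bar I).
\end{equation}
For one direction take $\phi=\int g(T_{-y}\omega)v(y,x_3)\,dy$ with $g\in L^\infty(\Omega)$. For the other take $v=\chi(\cdot/L)\phi_\omega$ with a cut-off function $\chi$, average over $\omega$ and let $L\to\infty$.

The size of the stiffness is a measurable weight $a:\Omega\to[0,1]$. The material occupies $M_\omega\times I$, where $M_\omega=\{a_\omega>0\}$. Our first hypothesis is local and involves no uniformity.

\begin{assumption}\label{ass:reg}
Almost surely $M_\omega$ is open with locally Lipschitz boundary, and $1/a_\omega$ is bounded on bounded subsets of $M_\omega$.
\end{assumption}

For $\delta>0$ let $a_\delta(\omega)=\essinf_{B_\delta(0)}a_\omega$.

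\begin{assumption}[Conduction]\label{ass:cond}
Almost surely $M_\omega$ is connected, and there is $\delta>0$ such that
\begin{equation}\label{eq:cond}
\inf_\phi\ \E\big[a_{2\delta}\,|p+\nabla\phi|^2\big]>0\qquad\text{for all }p\in\R^2\setminus\{0\},
\end{equation}
where $\phi$ ranges over the elements of $\cD$ that do not depend on $x_3$.
\end{assumption}

By \eqref{eq:equil} and the Cauchy--Schwarz inequality, \eqref{eq:cond} holds if there are two divergence-free fields with linearly independent means and $\E[|j|^2/a_{2\delta}]<\infty$. We need the converse. Fix even, nonnegative functions $\rho\in C_c^\infty(B_\delta)$ and $\rho_3\in C_c^\infty(I)$ with integral one.

\begin{lemma}\label{lem:current}
Under Assumption~\ref{ass:cond} there is a pair $j=(j^1,j^2)$ of planar vector fields on $\Omega$, with smooth divergence-free realizations, such that $\E j^\beta=e_\beta$ and $\E[|j|^2/a_\delta]<\infty$. Almost surely, $j_\omega(x)\ne0$ implies $a_\delta(T_x\omega)>0$.
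\end{lemma}
\begin{proof}
Let $\xi_p$ minimize $\E[a_{2\delta}|p+\xi|^2]$ over the closure of the gradients in $L^2(a_{2\delta}P)$. The field $j_p=a_{2\delta}(p+\xi_p)$ is divergence-free, depends linearly on $p$, and satisfies $p\cdot\E j_p=\E[|j_p|^2/a_{2\delta}]>0$ for $p\neq0$. Choose $p_\beta$ with $\E j_{p_\beta}=e_\beta$ and put $j^\beta=\rho*j_{p_\beta}$. The claims follow from Jensen's inequality, because $a_\delta(T_x\omega)\ge a_{2\delta}(T_y\omega)$ for $|x-y|<\delta$.
\end{proof}

\subsection{Definitions and basic properties}
\emph{Strains} and \emph{stresses} are the fields $E,\sigma:\Omega\times I\to\R^{3\times3}_{\rm sym}$ with
\[
\|E\|_{\cH}^2=\E\int_Ia|E|^2<\infty,\qquad \|\sigma\|_{\cH^*}^2=\E\int_I|\sigma|^2/a<\infty .
\]
They form Hilbert spaces $\cH$ and $\cH^*$, dual to each other under $\langle\sigma,E\rangle=\E\int_I\sigma:E$. A stress vanishes where $a=0$, and it is square integrable because $a\le1$.

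\begin{definition}
A stress $\sigma$ is \emph{equilibrated} if its rows satisfy \eqref{eq:equil}. It is a \emph{bending stress} if moreover $\int_I\sigma_{\alpha\beta}\,dx_3=0$ almost surely. Its \emph{moment} is the matrix $m_{\alpha\beta}=\E\int_Ix_3\sigma_{\alpha\beta}\,dx_3$.
\end{definition}

\begin{lemma}\label{lem:b}
For an equilibrated stress $\sigma$ let $\sm_{\alpha\beta}=\int_Ix_3\sigma_{\alpha\beta}\,dx_3$ and $q_\alpha=\gamma^{-1}\int_I\sigma_{\alpha3}\,dx_3$. There is $b\in L^2(\Omega)$ with $\E b=0$ and $\dv\sm=q=\nabla^\perp b$.
\end{lemma}
\begin{proof}
The test fields $(x_3v(x'),0)$ and $(0,0,w(x'))$ give $\dv\sm=q$ and $\dv q=0$. Consider the spectral representation of the unitary group $f\mapsto f\circ T_x$, with spectral variable $k\in\R^2$. There $\hat q=i\hat\sm k$ and $k\cdot\hat\sm k=0$. Hence we may take $\hat b=k^\perp\cdot\hat\sm k/|k|^2$ for $k\ne0$, and $\hat b=0$ at $k=0$.
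\end{proof}

For a function $f$ on $\R^2\times I$ we define the local average
\[
[f](x)=\int\rho(y-x)\rho_3(x_3)f(y,x_3)\,dy\,dx_3,\qquad x\in\R^2 .
\]
For a symmetric matrix field $E$ we put
\[
(\cK E)_{\alpha\beta}=[\partial_3E_{\alpha\beta}]+\gamma\,[\partial_\beta E_{\alpha3}-\partial_\alpha E_{\beta3}],
\]
with the derivatives moved onto the kernel. Thus $|\cK E(x)|\le C\|E\|_{L^1(B_\delta(x)\times I)}$. A direct computation gives
\begin{equation}\label{eq:K}
(\cK\se(v))_{\alpha\beta}=\partial_\beta[\partial_3v_\alpha].
\end{equation}
So $\cK$ recovers from the strain the gradient of the tilt of the normal fibres.

\begin{lemma}\label{lem:flowstress}
For $m\in\R^{2\times2}_{\rm sym}$ let $J$ be the matrix field with rows $J_\alpha=\sum_\beta m_{\alpha\beta}j^\beta$. Then $\sigma^m=\cK^*J$ is a bending stress with moment $m$, and $\|\sigma^m\|_{\cH^*}\le C|m|$. Here $\cK^*$ is the formal adjoint of $\cK$.
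\end{lemma}
\begin{proof}
We have $a_\omega\ge a_\delta(T_x\omega)$ almost everywhere on $B_\delta(x)$. Hence $|\sigma^m|^2/a$ at a point is at most $C$ times the integral of $|J|^2/a_\delta$ over the $\delta$-disc around it. This gives the bound. Equilibrium follows from \eqref{eq:K} and $\dv J=0$. The upper left block of $\sigma^m$ is $-\rho_3'(x_3)\,\rho*\sym J$. Its integral over $I$ vanishes, and its moment is $\sym\E J=m$.
\end{proof}

\begin{definition}
A \emph{local stress} is a measurable family of symmetric matrix fields $\tau^\omega$ on $B_L\times I$, for some $L\in\mathbb N$, such that
\[
\E\int|\tau^\omega|^2/a_\omega<\infty,\qquad\int\tau^\omega:\se(v)=0\quad\text{for all }v\in W^{1,2}(B_L\times I,\R^3).
\]
Its \emph{average} is $\bar\tau(\omega,x_3)=\int_{B_L}\tau^{T_{-y}\omega}(y,x_3)\,dy$.
\end{definition}

The averages form a linear subspace of $\cH^*$. By stationarity,
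\begin{equation}\label{eq:avg}
\|\bar\tau\|_{\cH^*}^2\le|B_L|\,\E\int|\tau^\omega|^2/a_\omega,\qquad\langle\bar\tau,E\rangle=\E\int_{B_L\times I}\tau^\omega:E_\omega .
\end{equation}
The next theorem is the key to the lower bound. It is proved in the appendix.

\begin{theorem}\label{thm:decomp}
Let Assumptions~\ref{ass:reg} and~\ref{ass:cond} hold, and let $\sigma$ be a bending stress with moment $m$. Then $\sigma-\sigma^m$ is a limit in $\cH^*$ of averages of local stresses.
\end{theorem}

\section{Homogenization of the plate model}

\subsection{General framework and main result}
Let $S\subset\R^2$ be a bounded Lipschitz domain, and let $\eps=\eps(h)$ satisfy $\gamma_h:=h/\eps\to\gamma$ as $h\to0$.

\begin{assumption}\label{ass:W}
The function $W:\Omega\times\R^{3\times3}\to[0,\infty]$ is measurable and vanishes where $a=0$. There are quadratic forms $Q(\omega,\cdot)$, a constant $C$ and a nondecreasing function $r:[0,\infty)\to[0,\infty]$ with $r(0+)=0$ such that, for all $F,G\in\R^{3\times3}$ and $R\in\SO$,
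\begin{enumerate}[(a)]
\item $W(\omega,RF)=W(\omega,F)\ge a(\omega)\dist^2(F,\SO)$;
\item $|W(\omega,\Id+G)-Q(\omega,G)|\le a(\omega)r(|G|)|G|^2$ and $Q(\omega,G)\le Ca(\omega)|G|^2$;
\item $Q(\omega,\Lambda G\Lambda)=Q(\omega,G)$, where $\Lambda={\rm diag}(1,1,-1)$.
\end{enumerate}
\end{assumption}

It follows that $Q(\omega,G)=Q(\omega,\sym G)\ge a(\omega)|\sym G|^2$. For $u\in W^{1,2}(S\times I,\R^3)$ we set
\[
I^h(u)=\frac1{h^2}\int_{S\times I}W(T_{x'/\eps}\omega,\nabla_hu)\,dx .
\]
The values of $u$ in the holes play no role. Accordingly, with $\cM=\{a>0\}\subset\Omega$, we say that $g^h\to g$ \emph{on the material} if $1_{\cM}^\eps|g^h-g|\to0$ in measure on $S\times I$. Limits are unique, since $1^\eps_\cM\wto P(\cM)>0$.

\begin{definition}[The cell formula]\label{def:cell}
For $A\in\R^{2\times2}_{\rm sym}$ let
\[
\cQ(A)=\inf_{\phi\in\cD^3}\E\int_IQ\big(\omega,x_3\iota(A)+\se(\phi)\big)\,dx_3 .
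\]
\end{definition}

Let $E_A\in\cH$ be the unique minimizer in the closure of the admissible strains. It depends linearly on $A$. Write $Q(\omega,G)=\mathbb L(\omega)G:G$ with $\mathbb L$ symmetric. Then $\sigma_A=\mathbb LE_A$ is an equilibrated stress. Its moment $m_A$ satisfies $m_A:A'=\langle\sigma_A,E_{A'}\rangle$, which is the bilinear form of $\cQ$.

The reflection $E\mapsto-\Lambda E(\omega,-x_3)\Lambda$ preserves the energy and the admissible class, so it fixes $E_A$. Hence the upper left block of $\sigma_A$ is odd in $x_3$, and $\sigma_A$ is a bending stress. By the same symmetry, the additional minimization over constant in-plane strains in \cite{HPV} does not change $\cQ$. Finally, every equilibrated stress $\sigma$ with moment $m$ satisfies
\begin{equation}\label{eq:dual}
|m:A|=|\langle\sigma,E_A\rangle|\le\|\sigma\|_{\cH^*}\,\cQ(A)^{1/2}.
\end{equation}

Let $W^{2,2}_{\rm iso}(S)$ be the set of $u\in W^{2,2}(S,\R^3)$ with $\partial_\alpha u\cdot\partial_\beta u=\delta_{\alpha\beta}$. For such $u$ let $n=\partial_1u\wedge\partial_2u$ and $\II_{\alpha\beta}=\partial_\alpha u\cdot\partial_\beta n$, and define
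\[
I^0(u)=\int_S\cQ(\II)\,dx' .
\]
We put $I^0=\infty$ on all other maps.

\begin{theorem}\label{thm:lower}
Let Assumptions~\ref{ass:reg}, \ref{ass:cond} and~\ref{ass:W} hold. Then $\cQ$ is positive definite, and for almost every $\omega$ the following is true.
\begin{enumerate}[(a)]
\item If $\sup_hI^h(u^h)<\infty$, there are $c^h\in\R^3$ and $u\in W^{2,2}_{\rm iso}(S)$ such that, along a subsequence, $u^h-c^h\to u$ and $\nabla_hu^h\to(\nabla u|n)$ on the material.
\item If $u^h\to u$ on the material, then $\liminf_{h\to0}I^h(u^h)\ge I^0(u)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:upper}
Let Assumption~\ref{ass:W} hold. For almost every $\omega$ and every $u\in W^{2,2}_{\rm iso}(S)$ there are $u^h\to u$ in $W^{1,2}(S\times I,\R^3)$ with $\limsup_{h\to0}I^h(u^h)\le I^0(u)$.
\end{theorem}

Positive definiteness of $\cQ$ follows at once from \eqref{eq:dual} with $\sigma=\sigma^m$ and $m=A$.

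\subsection{Compactness}
The geometric rigidity estimate \cite[Theorem 3.1]{FJM} states that on a bounded Lipschitz domain $U\subset\R^3$ every $Y\in W^{1,2}(U,\R^3)$ admits $\bar R\in\SO$ with $\|\nabla Y-\bar R\|_{L^2}\le C_U\|\dist(\nabla Y,\SO)\|_{L^2}$. The constant is uniform on uniformly bi-Lipschitz equivalent domains \cite{FJM2}. We use it only at the scale of the microstructure.

\begin{lemma}\label{lem:rig}
For integers $N>L$ let $\Omega_{L,N}$ be the set of $\omega$ with the following property. For all $\eta\in[\gamma/2,2\gamma]$ and $Y\in W^{1,2}(B_N\times I,\R^3)$ there are $\bar R\in\SO$ and $c\in\R^3$ such that $v=\bar R^TY-(x',\eta x_3)-c$ satisfies
\[
\big\||v|+|\nabla_\eta v|\big\|_{L^2((M_\omega\cap B_L)\times I)}\le N\big\|\sqrt{a_\omega}\dist(\nabla_\eta Y,\SO)\big\|_{L^2(B_N\times I)} .
\]
These sets are measurable and increase with $N$, and $P(\Omega_{L,N})\to1$ as $N\to\infty$.
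\end{lemma}
\begin{proof}
By continuity it suffices to check countably many $\eta$ and $Y$, which gives measurability. Cover $M_\omega\cap B_L$ by finitely many bounded Lipschitz domains contained in $M_\omega$. Since $M_\omega$ is connected, we can add finitely many discs in $M_\omega$ to make the union connected. On this union $a_\omega$ is bounded below. Apply the rigidity estimate and Poincar\'e's inequality on each piece, and compare the rigid motions on the overlaps. This gives the inequality for all large $N$.
\end{proof}

Let now $\sup_hI^h(u^h)<\infty$, and let $S'$ denote an arbitrary open set compactly contained in $S$. For $x\in S'$ we consider the blow-up
\[
\omega_x=T_{x/\eps}\omega,\qquad Y_x(z,x_3)=\eps^{-1}u^h(x+\eps z,x_3).
\]
Then $\nabla_{\gamma_h}Y_x$ is $\nabla_hu^h$, rescaled around $x$. Let $d^h_N(x)$ be the norm on the right-hand side in Lemma~\ref{lem:rig}, for $\omega_x$, $Y_x$ and $\eta=\gamma_h$. Let $D^h(x)=\|\dist(\nabla_{\gamma_h}Y_x,\SO)\|_{L^2(B_\delta\times I)}$. By Fubini's theorem, for small $h$,
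\begin{equation}\label{eq:d}
\int_{S'}(d^h_N)^2\le CN^2h^2,\qquad\int_{S'}a_\delta^\eps\,(D^h)^2\le Ch^2,
\end{equation}
with $C$ independent of $S'$.

Put $\cB=\{a_\delta>0\}\subset\Omega$. The set $\{0<a_\delta^\eps<t\}$ has asymptotic density $P(0<a_\delta<t)$, which is small for small $t$. So \eqref{eq:d} implies $1_\cB^\eps D^h\to0$ in measure. In the same way,
\begin{equation}\label{eq:smallstrain}
h^{-1/2}\dist(\nabla_hu^h,\SO)\to0\quad\text{on the material}.
\end{equation}

Define $\bar u^h(x)=\eps[Y_x](0)$ and $F^h(x)=[\nabla_{\gamma_h}Y_x](0)$, so that $\partial_\beta\bar u^h=F^he_\beta$. Rigidity on $B_\delta\times I$ gives $R_x\in\SO$ with
\begin{equation}\label{eq:F}
\|\nabla_{\gamma_h}Y_x-R_x\|_{L^2(B_\delta\times I)}+|F^h(x)-R_x|+\eps|\nabla F^h(x)|\le CD^h(x).
\end{equation}
Fix a smooth, compactly supported map $\pi$ on $\R^{3\times3}$ that equals the identity near $\SO$, and let $\hat F^h=\pi(F^h)$.

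\begin{lemma}\label{lem:scalar}
Almost surely the following holds. Let $f^h$, of class $C^1$ on each $S'$ for small $h$, and $g^h$, defined on $S\times I$, be uniformly bounded real functions. Suppose that
\begin{enumerate}[(i)]
\item $\limsup_h\int_{S'}a_\delta^\eps|\nabla f^h|^2\le C$, with $C$ independent of $S'$;
\item for every $L$ the function
\[
x\mapsto\min_{c\in\R}\int_{B_L\times I}\big(1_\cB^\eps|f^h-c|+1_\cM^\eps|g^h-c|\big)(x+\eps z,x_3)\,dz\,dx_3
\]
tends to zero in measure on every $S'$.
\end{enumerate}
Then there is $f\in W^{1,2}(S)$ such that, along a subsequence, $1_\cB^\eps(f^h-f)\to0$ in measure, $g^h\to f$ on the material, and $j^{\beta,\eps}\cdot\nabla f^h\wto\partial_\beta f$ in $L^1_{\rm loc}(S)$.
\end{lemma}
\begin{proof}
Let $\chi=1_\cB/P(\cB)$. We use (ii) with radius $L+1$ and average over the centre. This gives
\begin{multline}\label{eq:pairs}
\int_{S'\times I}\int_{B_L}\chi^\eps(x'+\eps z)\Big(1_\cB^\eps(x')\,|f^h(x')-f^h(x'+\eps z)|\\
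+1_\cM^\eps(x')\,|g^h(x)-f^h(x'+\eps z)|\Big)\,dz\,dx\to0 .
\end{multline}
Pass to a subsequence with $\chi^\eps f^h\wto f$ and $\chi^\eps(f^h)^2\wto f_2$ weakly-$*$ in $L^\infty_{\rm loc}$.

Let $k\in L^1(\Omega)$ vanish outside $\cB$, and write $k_L$ for the mean of $k\circ T_z$ over $z\in B_L$. By \eqref{eq:pairs} and the equi-integrability of $k^\eps$, the difference $f^hk^\eps\chi_L^\eps-f^h\chi^\eps k_L^\eps$ tends to zero in distributions. The same is true with $(f^h)^2$ in place of $f^h$. As $L\to\infty$ we have $\E[|k||\chi_L-1|]\to0$ and $\E|k_L-\E k|\to0$. Therefore
\begin{equation}\label{eq:k}
f^hk^\eps\wto f\,\E k,\qquad(f^h)^2k^\eps\wto f_2\,\E k .
\end{equation}
We use this only for the components of $j$ and for $\det j=(j^1)^\perp\cdot j^2$.

By (i) and the equi-integrability of $(|j|^2/a_\delta)^\eps$, the sequence $\dv(f^hj^{\beta,\eps})=j^{\beta,\eps}\cdot\nabla f^h$ is locally equi-integrable. By \eqref{eq:k} it converges weakly to $\partial_\beta f$. The Cauchy--Schwarz inequality gives $|\int\varphi\,\partial_\beta f|\le C\|\varphi\|_{L^2}$ for $\varphi\in C^\infty_c(S)$. Thus $f\in W^{1,2}(S)$.

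We now use the div--curl lemma of \cite{CDM}. It states that $v_i\cdot w_i\wto v\cdot w$ if $v_i\wto v$ and $w_i\wto w$ in $L^2$, if $\dv v_i$ and ${\rm curl}\,w_i$ are compact in the dual of $W^{1,\infty}_0$, and if $v_i\cdot w_i$ is equi-integrable. Bounded sets of $L^1$ are relatively compact in that dual. So the lemma applies to $f^hj^{2,\eps}$ and $f^h(j^{1,\eps})^\perp$, and it gives $f_2\,\E\det j=f^2$. The case $f^h\equiv1$ shows $\E\det j=1$. Hence $f_2=f^2$, that is, $\int_{S'}\chi^\eps|f^h-f|^2\to0$.

Together with \eqref{eq:pairs} and the continuity of translations in $L^1$, this yields $\int_{S'\times I}1_\cM^\eps\chi_L^\eps|g^h-f|\to0$. Since $\E|\chi_L-1|\to0$ as $L\to\infty$, we obtain $g^h\to f$ on the material.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Apply Lemma~\ref{lem:scalar} to the entries of $f^h=\hat F^h$ and $g^h=\pi(\nabla_hu^h)$. Condition (i) follows from \eqref{eq:d} and \eqref{eq:F}. For (ii) take an integer $L'\ge L+\delta$. If $\omega_x\in\Omega_{L',N}$, then Lemma~\ref{lem:rig} bounds the minimum by $C_{L,N}\,d_N^h(x)$. The remaining points $x$ have asymptotic density $1-P(\Omega_{L',N})$, which is small for large $N$. So (ii) holds. Using \eqref{eq:smallstrain}, we obtain $R\in W^{1,2}(S,\SO)$ such that $\nabla_hu^h\to R$ on the material and
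\begin{equation}\label{eq:R}
1_\cB^\eps(\hat F^h-R)\to0\text{ in measure},\qquad(j^{\beta,\eps}\cdot\nabla)\hat F^h\wto\partial_\beta R\text{ in }L^1_{\rm loc}.
\end{equation}

Next let $c_i^h$ be a median of the component $u^h_i$ on the material. Put $f^h=\arctan(\bar u^h_i-c_i^h)$ and $g^h=\arctan(u^h_i-c^h_i)$. Condition (i) holds since $|F^h|\le C(1+D^h)$. Condition (ii) holds as before, now with the bound $C_{L,N}\,\eps(1+d^h_N)$. Let $f$ be the limit. We have
\[
j^{\beta,\eps}\cdot\nabla f^h=\cos^2(f^h)\sum_\alpha F^h_{i\alpha}j_\alpha^{\beta,\eps},\qquad\int_{S'}|j^\eps||F^h-\hat F^h|\le Ch .
\]
With \eqref{eq:R} it follows that $\partial_\beta f=\cos^2(f)R_{i\beta}$. By Gronwall's lemma the set $\{|f|=\pi/2\}$ is open and closed in $S$. The choice of $c^h_i$ excludes $f\equiv\pm\pi/2$, so this set is empty. Hence $u^h_i-c_i^h\to u_i:=\tan f$ on the material, and $\partial_\beta u=Re_\beta$. Thus $u\in W^{2,2}_{\rm iso}(S)$ and $R=(\nabla u|n)$.
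\end{proof}

\subsection{Identification of limit moments and proof of the lower bound}
We keep the subsequence just obtained and introduce the nonlinear strain
\[
E^h=h^{-1}\Big(\sqrt{(\nabla_hu^h)^T\nabla_hu^h}-\Id\Big).
\]
Since $h|E^h|\le\dist(\nabla_hu^h,\SO)$, we have $\int a^\eps|E^h|^2\le C$. Let $\bar R\in\SO$, $v=\bar R^TY_x-(z,\gamma_hx_3)-c$ and $G=\nabla_{\gamma_h}v$. Taylor expansion gives
\begin{equation}\label{eq:lin}
|hE^h(x+\eps z,x_3)-\se(v)(z,x_3)|\le C\min(|G|,|G|^2)+C|\gamma_h-\gamma||G| .
\end{equation}

\begin{lemma}\label{lem:local}
Let $\bar\tau$ be the average of a local stress. Almost surely, $\int\varphi\,\bar\tau^\eps:E^h\to0$ for all $\varphi\in C_c^\infty(S)$.
\end{lemma}
\begin{proof}
For every stress $\sigma$ the ergodic theorem gives
\begin{equation}\label{eq:cont}
\limsup_{h\to0}\Big|\int\varphi\,\sigma^\eps:E^h\Big|\le C\|\varphi\|_\infty\|\sigma\|_{\cH^*}.
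\end{equation}
By \eqref{eq:avg} we may therefore assume that $\tau^\omega=0$ for $\omega\notin\Omega_{L,N}$, with $N$ fixed. A change of variables shows that
\[
\int\varphi\,\bar\tau^\eps:E^h=\int_S\varphi(x)\int_{B_L\times I}\tau^{\omega_x}(z,x_3):E^h(x+\eps z,x_3)\,dz\,dx_3\,dx+O(\eps).
\]
Take $v$ from Lemma~\ref{lem:rig}. Then $\int\tau^{\omega_x}:\se(v)=0$, and $\tau^{\omega_x}$ vanishes off the material. So by \eqref{eq:lin}, for every $K\in\mathbb N$, the inner integral is bounded in modulus by
\[
\frac{C_N}h\Big(K(d^h_N)^2+\big(\|\tau^{\omega_x}1_{\{|\tau^{\omega_x}|>K\}}\|_{L^2}+|\gamma_h-\gamma|\,\|\tau^{\omega_x}\|_{L^2}\big)d^h_N\Big).
\]
Integrate in $x$ and use \eqref{eq:d}. The upper limit as $h\to0$ is at most a constant times $(\E\|\tau^\omega1_{\{|\tau^\omega|>K\}}\|_{L^2}^2)^{1/2}$. This tends to zero as $K\to\infty$.
\end{proof}

\begin{lemma}\label{lem:moment}
Almost surely, $\int\varphi\,(\sigma^m)^\eps:E^h\to\int_S\varphi\,m:\II$ for all $\varphi\in C_c^\infty(S)$.
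\end{lemma}
\begin{proof}
Let $K^h(x)$ be the value at $0$ of $\cK$ applied to $E^h(x+\eps\,\cdot)$. By the definition of $\sigma^m$ and \eqref{eq:d}, the integral equals $\int_S\varphi\,J^\eps:K^h+O(\eps)$. Take $v=R_x^TY_x-(z,\gamma_hx_3)$. By \eqref{eq:K},
\[
(\cK\se(v))_{\alpha\beta}(0)=h\,R_xe_\alpha\cdot\partial_\beta F^h(x)e_3 .
\]
Hence \eqref{eq:F} and \eqref{eq:lin} imply
\[
\big|K^h_{\alpha\beta}-\hat F^he_\alpha\cdot\partial_\beta\hat F^he_3\big|\le Ch^{-1}D^h\big(\min(1,D^h)+|\gamma_h-\gamma|\big).
\]
The right-hand side, multiplied by $|J^\eps|$, tends to zero in $L^1(S')$. Indeed, $h^{-1}\sqrt{a^\eps_\delta}D^h$ is bounded in $L^2$, the sequence $(|J|^2/a_\delta)^\eps$ is equi-integrable, and $1_\cB^\eps D^h\to0$ in measure.

It remains to find the limit of $\sum_\alpha\hat F^he_\alpha\cdot(J_\alpha^\eps\cdot\nabla)\hat F^he_3$. By \eqref{eq:R}, the second factor converges weakly in $L^1_{\rm loc}$ to $\sum_\beta m_{\alpha\beta}\partial_\beta n$. The first factor is bounded, and it converges in measure to $\partial_\alpha u$ on the set where $J^\eps\ne0$. So the sum converges weakly to $m:\II$.
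\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
We may assume that the lower limit is a finite limit, and pass to the subsequence from part (a). Then $u$ differs by a constant from the isometry found there.

Let $A_1,A_2,A_3$ be a basis of $\R^{2\times2}_{\rm sym}$, and let $A(x')=\sum\varphi_i(x')A_i$ with $\varphi_i\in C_c^\infty(S)$. Put $\sigma^h=\sum\varphi_i\sigma_{A_i}^\eps$ and $\bar E^h=\sum\varphi_iE_{A_i}^\eps$. Theorem~\ref{thm:decomp}, estimate \eqref{eq:cont} and the two preceding lemmas give
\[
\int_{S\times I}\sigma^h:E^h\to\int_Sm_{A(x')}:\II .
\]
Let $U^h=\{\dist(\nabla_hu^h,\SO)\le\sqrt h\}$. By \eqref{eq:smallstrain} and the equi-integrability of $|\sigma^h|^2/a^\eps$, the complement of $U^h$ does not contribute to this limit. On $U^h$, Assumption~\ref{ass:W} and convexity give
\[
h^{-2}W(\nabla_hu^h)\ge(1-r(\sqrt h))\,Q(E^h),\qquad Q(E^h)\ge2\sigma^h:E^h-Q(\bar E^h),
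\]
where we omit the argument $T_{x'/\eps}\omega$. By the ergodic theorem,
\[
\liminf_{h\to0}I^h(u^h)\ge\int_S\big(2m_{A(x')}:\II-\cQ(A(x'))\big)\,dx' .
\]
Let $A\to\II$ in $L^2(S)$ to conclude.
\end{proof}

\subsection{Proof of upper bound}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We add correctors to the construction of \cite{FJM}. By the truncation result \cite[Proposition A.2]{FJM} there are $u_\lambda\in W^{2,\infty}(S)$ and $n_\lambda\in W^{1,\infty}(S)$ with norms at most $C\lambda$ that agree with $u$ and $n$ outside a set $Z_\lambda$, where $\lambda^2|Z_\lambda|\to0$ as $\lambda\to\infty$. Choose $\lambda=\lambda(h)\to\infty$ with $h\lambda\to0$ and $|Z_\lambda|=o(h^2)$.

Let $R^h=(\nabla u_\lambda|n_\lambda)$. This field is $C\lambda$-Lipschitz, and every point of $S$ is within distance $C|Z_\lambda|^{1/2}$ of a point where it is a rotation. Hence $\dist(R^h,\SO)\to0$ uniformly. Also, $\nabla R^h$ is bounded in $L^2$.

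Given $\varphi_i\in C_c^\infty(S)$ and $\phi_i\in\cD^3$, set
\[
u^h=u_\lambda+hx_3n_\lambda+h\eps R^h\sum_{i=1}^3\varphi_i\phi_i^\eps .
\]
Then $u^h\to u$ in $W^{1,2}$, and
\[
\nabla_hu^h=R^h+hx_3(\nabla n_\lambda|0)+hR^h\sum_i\varphi_i(\nabla_{\gamma_h}\phi_i)^\eps+O\big(h\eps(1+|\nabla R^h|)\big).
\]
This is uniformly close to $\SO$. So $Z_\lambda$ contributes $o(1)$ to $I^h(u^h)$. Outside $Z_\lambda$ we have $(R^h)^T\nabla_hu^h=\Id+hG^h$, where $hG^h\to0$ uniformly and $G^h-x_3\iota(\II)-\sum\varphi_i(\nabla_\gamma\phi_i)^\eps\to0$ in $L^2$. Assumption~\ref{ass:W} and the ergodic theorem give
\[
\limsup_{h\to0}I^h(u^h)\le\int_S\E\int_IQ\Big(\omega,x_3\iota(\II(x'))+\sum_i\varphi_i(x')\se(\phi_i)\Big)\,dx_3\,dx' .
\]
Let $\phi_i$ run through a fixed minimizing sequence for $\cQ(A_i)$, and let $\sum\varphi_iA_i\to\II$ in $L^2(S)$. The right-hand side tends to $I^0(u)$. A diagonal argument finishes the proof.
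\end{proof}

\section{Examples for the probability space}

\subsection{Finite range of dependence}
Let $a^0$ be a weight that satisfies Assumption~\ref{ass:reg}, with material set $M^0$. Suppose that its restrictions to sets more than a fixed distance apart are independent. Bounded components of $M^0$ are loose pieces, and we discard them. Thus $a=a^0$ on the unbounded components of $M^0$, and $a=0$ elsewhere. Let $W$ satisfy Assumption~\ref{ass:W} with the weight $a$.

\begin{theorem}\label{thm:finite}
The following are equivalent.
\begin{enumerate}[(i)]
\item $\cQ$ is positive definite.
\item With probability tending to one as $\ell\to\infty$, each of the rectangles $[0,2\ell]\times[0,\ell]$ and $[0,\ell]\times[0,2\ell]$ is crossed lengthwise by a curve in $M^0$.
\item Assumption~\ref{ass:cond} holds.
\end{enumerate}
In that case Theorems~\ref{thm:lower} and~\ref{thm:upper} apply, so $I^h$ almost surely $\Gamma$-converges to $I^0$.
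\end{theorem}
\begin{proof}
We already know that (iii) implies (i).

Assume (i). Then some $\sigma_A$ has moment $\Id$. By Lemma~\ref{lem:b}, the field $\sm-b\mathsf R$ is divergence-free with mean $\Id$. So almost surely its rows are $\nabla^\perp\psi_1$ and $\nabla^\perp\psi_2$ for some $\psi\in W^{1,2}_{\rm loc}(\R^2,\R^2)$. By the ergodic theorem and Rellich's theorem, $\ell^{-1}\psi(\ell\,\cdot)\to x^\perp$ in $L^2_{\rm loc}$ up to additive constants, with gradients bounded in $L^2_{\rm loc}$.

By Fubini's theorem and one-dimensional interpolation, there are two horizontal segments with $-\ell\le x_1\le3\ell$, at heights in $(\ell/6,\ell/3)$ and $(2\ell/3,5\ell/6)$, on which $\psi=x^\perp+{\rm const}+o(\ell)$ uniformly, with the same constant. If $x$ lies on one segment and $y$ on the other, then
\[
(\psi(x)-\psi(y))\cdot(x-y)^\perp\ge\ell^2/9-o(\ell^2).
\]
Now let $H$ be a hole, that is, a component of the interior of $\R^2\setminus M^0$. On $H$ we have $\sm=0$ and $\nabla b=0$, so $\nabla\psi=b\,\Id$ with $b$ constant. The left-hand side above therefore vanishes for $x,y\in H$. Hence, for large $\ell$, no hole joins the two segments. Since $\partial M^0$ is locally Lipschitz, planar duality shows that $M^0$ crosses the first rectangle. The second is treated in the same way. This proves (ii).

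Assume (ii). We use the classical argument with disjoint crossings, cf.\ \cite{ChCh}. Tile the plane by squares of side $\ell$. Call the bond between two adjacent squares \emph{good} if their union is crossed lengthwise, and each square in both directions, by curves in $\{a^0_{4\delta}\ge t\}$. Every compact curve in $M^0$ lies in such a set for small $\delta$ and $t$. Choosing first $\ell$ large and then $\delta,t$ small, we make the probability of a bad bond less than any given $\theta>0$. By finite range of dependence, any $s$ given bonds are then all bad with probability at most $\theta^{s/K}$, where $K$ is an absolute constant.

Fix a small $\theta$ and count paths. With probability tending to one as $N\to\infty$, every self-avoiding dual path with $s\ge N$ steps that starts within $10s$ steps of the origin crosses at least $s/2$ good bonds. On this event the max-flow min-cut theorem gives $N/2$ bond-disjoint good paths that cross a $4N\times N$ rectangle of squares lengthwise. No bad dual circuit surrounds them, so they lie in an infinite cluster. Four crossings of suitable rectangles form a circuit. So almost surely every bounded set is surrounded by a circuit in $M^0$, and there is exactly one unbounded component.

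The good paths yield curves whose $\delta$-neighbourhoods lie in $\{a_{2\delta}\ge t\}$ and have bounded overlap. Let $|p_1|\ge|p_2|$, and let the rectangle be horizontal. For large $N$ the function $f=p\cdot x+\phi_\omega$ changes by at least $N\ell|p|$ along each curve. Comparing means of $f$ along a chain of squares of side $\delta/2$, we see that $\int|\nabla f|\ge cN|p|$ on each neighbourhood. Summing over the curves and using the ergodic theorem gives $\E[1_{\{a_{2\delta}\ge t\}}|p+\nabla\phi|]\ge c|p|$, with $c>0$ independent of $\phi$. For $|p_2|\ge|p_1|$ use vertical rectangles. Jensen's inequality now gives \eqref{eq:cond}.
\end{proof}

The same proof applies to $\Z^2$-stationary models that are made stationary by a uniform random shift. One conditions on the shift.

\begin{example}\label{ex:perc}
Give each bond of $\Z^2$ an independent, identically distributed stiffness $\xi\in[0,1]$. Thicken the bonds to their open $\frac14$-neighbourhoods in the maximum norm, and let $a^0(x)$ be the largest stiffness of a thickened bond containing $x$, or zero if there is none. Condition (ii) holds if and only if $P(\xi>0)>\frac12$, see \cite{Gr}. No condition on the law of $\xi$ near zero is needed.

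Alternatively, punch out unit discs centred at the points of a Poisson process. Then (ii) holds for every intensity below the critical one \cite{MR}. Here the holes are unbounded in size, and the material has arbitrarily thin necks.
\end{example}

\begin{example}\label{ex:soft}
This example uses the same thickened bonds, with $\xi\in\{0,1\}$, and has unbounded range of dependence. Let $d_i\in\mathbb N$, $i\in\Z$, be independent and identically distributed with $\E d_i^2<\infty=\E d_i^4$. Let $s_i$ be independent and uniform modulo $2d_i$. Keep all vertical bonds. Attach the line $x_1=2i+1$ to its left neighbour only at the heights $s_i+2d_i\Z$, and to its right neighbour only at the heights $s_i+d_i+2d_i\Z$.

A unit horizontal current can be routed through this network with intensity $O(d_{i-1}+d_i)$ near $x_1=2i$. It has finite energy, and so does the obvious vertical current. Hence Theorem~\ref{thm:lower} applies.

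On the other hand, we can move the lines $x_1=2i$ and $x_1=2i+2$ apart by $g_i$ by bending the beam between them. In linear elasticity this costs $Cg_i^2/d_i^4$ per unit height. The choice $g_i=d_i^41_{\{d_i\le K\}}/\E[d_i^41_{\{d_i\le K\}}]$ has mean opening one, and its mean energy tends to zero as $K\to\infty$. So the linearized sheet has no effective stiffness against horizontal stretching, and no large-scale Korn inequality holds. Nevertheless all limits in Theorem~\ref{thm:lower} are isometries.
\end{example}

\subsection{Failure of homogenization}
From now on $S=(0,1)^2$, $\eps=h/\gamma$, and $u_*(x')=(\sin x_1,x_2,\cos x_1)$. We say that a sequence \emph{approximates} $u_*$ if it converges to $u_*$ on the material.

\begin{theorem}\label{thm:slits}
There is a stationary ergodic weight $a\in\{0,1\}$, satisfying Assumption~\ref{ass:reg} and with connected material, such that the following holds for $W=a\dist^2(\cdot,\SO)$. The form $\cQ$ is positive definite. There are $\mu_0>0$ and sequences $h_k,h_k'\to0$ such that almost surely
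\begin{enumerate}[(a)]
\item some approximation of $u_*$ satisfies $I^{h_k}(u^k)\to0$;
\item every approximation of $u_*$ satisfies $\liminf_kI^{h_k'}(u^k)\ge\mu_0/2$.
\end{enumerate}
In particular, almost surely $I^h$ has no $\Gamma$-limit.
\end{theorem}
\begin{proof}
\emph{Step 1: the medium.} We shall choose integers $1\le n_1<n_2<\dots$ and numbers $t_k\in(0,1)$ with rationally independent reciprocals. Let $\xi$ be a Haar distributed $2$-adic integer. Call the column $[i,i+1]\times\R$ a \emph{wall of level $k$} if $2^{n_k}$ is the highest power of $2$ dividing $i+\xi$. These walls repeat with period $s_k=2^{n_k+1}$. The columns with $i+\xi$ odd, which we call \emph{odd}, are never walls.

From every wall of level $k$ remove the slits $\{x_2\in\eta_k+t_k\Z+[0,2^{-k-1}t_k]\}$, where the $\eta_k$ are independent and uniform modulo $t_k$. What remains of the wall is a row of thin blades. Finally shift the picture horizontally by a uniform amount in $[0,1)$. Horizontal translations act ergodically on the positions of the walls, and vertical translations act ergodically on $(\eta_k)$. So the medium is stationary and ergodic. The material is connected and has locally Lipschitz boundary.

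\emph{Step 2: the cell formula.} The set $H$ of heights that meet no slit has density at least $\frac12$. The stresses $x_31_H(x_2)\,e_1\otimes e_1$ and $x_31_{\rm odd}(x_1)\,e_2\otimes e_2$ are equilibrated. So is the torsion stress with nonzero entries $\sigma_{12}=\gamma^{-1}\partial_3\psi$ and $\sigma_{23}=-\partial_1\psi$, where $\psi(x_1,x_3)\geq0$ is a fixed bump function repeated in the cross-section of each odd column. The three moments span $\R^{2\times2}_{\rm sym}$. So \eqref{eq:dual} gives $\cQ(A)\ge c_0|A|^2$, with $c_0>0$ depending only on $\gamma$.

The same bound holds for the \emph{$k$-th truncated medium}, in which only the slits of levels at most $k$ are removed. That medium satisfies Assumption~\ref{ass:cond}, because it contains horizontal and vertical strips of a fixed width with positive density.

\emph{Step 3: folding at the walls.} Given $n_k$, let $\eps_k=1/(ks_k)$ and $h_k=\gamma\eps_k$. We use the variables $z=(x'/\eps_k,\gamma x_3)$. Let $\vartheta(z_1)$ vanish at $0$, be constant between the walls of level $k$, and increase linearly by $1/k$ across each of them. Put $\mathbf t=(\cos\vartheta,0,-\sin\vartheta)$, $\nu=(\sin\vartheta,0,\cos\vartheta)$ and
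\[
V(z)=c(z_1)+z_2e_2+z_3\nu(z_1),
\]
where $c'=\frac12\mathbf t$ in these walls and $c'=\mathbf t$ elsewhere. Up to translations, $\eps_kV\to u_*$ uniformly on $S\times I$. The map $V$ is rigid between the walls of level $k$. Inside them $\nabla V=(\mu\mathbf t|e_2|\nu)$, where $\mu=\frac12+z_3/k$ lies in $[\frac14,\frac34]$ for large $k$.

We let each blade buckle sideways, using Kuiper's corrugation \cite{Ku}. Choose $\alpha_0(\mu)$ smoothly so that $\alpha(\mu,s)=\alpha_0(\mu)\sin2\pi s$ satisfies $\int_0^1\cos\alpha\,ds=\mu$. Let $g_1$ and $g_2$ be the primitives in $s$ of $\cos\alpha-\mu$ and $\sin\alpha$ that vanish at $s=0$. They are $1$-periodic. Let $\ell=\sqrt{t_k}$ and $s=z_1/\ell$. On a blade with lower edge $z_2=z_2^0$, add to $V$ the field
\[
\ell g_1\mathbf t+\ell g_2e_2+(z_2-z_2^0)\big(-\sin\alpha\,\mathbf t+(\cos\alpha-1)e_2\big),
\]
cut off within distance $\ell$ of the two ends of the blade. Interpolate linearly across the slits.

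In the cut-off layers the gradient is bounded. On the rest of the blade it differs by $O(\ell+t_k/\ell)$ from the rotation
\[
(\cos\alpha\,\mathbf t+\sin\alpha\,e_2\,|\,{-\sin\alpha}\,\mathbf t+\cos\alpha\,e_2\,|\,\nu).
\]
The resulting deformation $u^k$ satisfies $I^{h_k}(u^k)\le Ch_k^{-2}\sqrt{t_k}$. We choose $t_k\le h_k^4/k^2$, and (a) follows.

\emph{Step 4: the intermediate scales.} Define
\begin{align*}
\mu^h&=\inf_v\Big\{I^h(v)+\int_{S\times I}1_{\rm odd}^\eps\min(1,|v-u_*|)\Big\},\\
\mu_0&=\inf_{u\in W^{2,2}_{\rm iso}(S)}\int_S\Big(c_0|\II|^2+\tfrac12\min(1,|u-u_*|)\Big).
\end{align*}
Since $u_*$ is not affine and $|\nabla^2u|=|\II|$, we have $0<\mu_0\le\frac12$.

Apply Theorem~\ref{thm:lower} to the $k$-th truncated medium. It shows that $\liminf_{h\to0}\mu^h\ge\mu_0$ almost surely for that medium. (If the translations $c^h$ are unbounded, the second term in $\mu^h$ tends to $\frac12$.) Choose $h_k'<h_k$ such that, for the truncated medium, $\mu^{h_k'}\ge\mu_0/2$ with probability at least $1-2^{-k}$. Then choose $n_{k+1}$ so large that, with probability at least $1-2^{-k}$, no wall of level greater than $k$ meets $(\gamma/h_k')S$. This completes the inductive choice of the parameters. By the Borel--Cantelli lemma, almost surely the full medium satisfies $\mu^{h_k'}\ge\mu_0/2$ for all large $k$. This proves (b).
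\end{proof}

In this example the weight $a$ itself has positive effective conductivity, as the currents $1_He_1$ and $1_{\rm odd}e_2$ show. Only the thickness required in \eqref{eq:cond} is missing.

We finally turn to infinite stiffness. In a \emph{rigid} region we set $W=0$ on $\SO$ and $W=\infty$ elsewhere. In the cell formula we then minimize over those strains in the $L^2$-closure of the admissible class that vanish in the rigid regions.

\begin{theorem}\label{thm:discs}
There is a stationary ergodic family of disjoint rigid discs, in a matrix with $W=\dist^2(\cdot,\SO)$, whose cell formula is finite and positive definite and for which almost surely $I^h$ has no $\Gamma$-limit. Along one sequence $h_k\to0$, the map $u_*$ has an approximation with bounded energy. Along another sequence $h_k'\to0$, the energy of every approximation tends to infinity.
\end{theorem}
\begin{proof}
\emph{Step 1: a sparse pattern that blocks all segments.} Such patterns are known as dense forests \cite{Bi}. We claim that for every $p\in(0,1)$ there are $N$ and an $N\Z^2$-periodic set $Z\subset\Z^2$, with density at most $p$ and mutual distances greater than $4$, such that every segment of length $N/2$ meets an open unit disc centred in $Z$.

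Mark the points of $\Z^2/N\Z^2$ independently with probability $p/2$. Keep those marks that have no other mark within distance $4$. Each point is kept with a probability $p'>0$ that does not depend on large $N$. A segment of length $N/2$ passes within distance $\frac34$ of at least $N/20$ lattice points with mutual distances greater than $8$. So it misses the $\frac34$-discs around the kept points with probability at most $(1-p')^{N/20}$. It suffices to test $O(N^3)$ segments, which approximate all others within $\frac18$. The density bound holds with probability at least $\frac12$. The claim follows for large $N$.

\emph{Step 2: the medium.} Let $Z_k$ and $N_k$ correspond to $p=2^{-k}$. The discs of level $k$ have radius $r_k$ and centres in an independent uniform shift of $r_kZ_k$. We require $r_1\geq1$ and $r_{k+1}\ge10(r_k^2+kN_kr_k)$. We also require the numbers $1/(r_kN_k)$ to be rationally independent, which gives ergodicity. The \emph{double} of a disc is the concentric disc with twice the radius. We retain a disc if its double meets no double of a higher level. The retained discs have disjoint doubles. By the Borel--Cantelli lemma, almost surely for all large $k$ the disc $B_{r_{k+1}}$ meets no double of level greater than $k$.

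For a retained disc with centre $c$, let $\chi_c$ be a standard cut-off function between the disc and its double. Let $w=\frac1{2\gamma}\sum_c\chi_c\,A(x'-c)\cdot(x'-c)$ and $\phi=(-\gamma x_3\nabla w,w)$. The strain $x_3\iota(A)+\se(\phi)$ is bounded by $C|A|$ and vanishes in the discs. It is the $L^2$-limit of the admissible strains obtained from finitely many levels. So the cell formula is finite. It is positive definite by comparison with the homogeneous plate.

\emph{Step 3: bounded energy.} Let $\eps_k=r_k^{-2}$ and $h_k=\gamma\eps_k$. For large $k$, all rescaled discs whose doubles meet $S$ have radius $\varrho\le\sqrt{\eps_k}$. In each double replace $u_*$ by $u_*+\chi_c(u_c-u_*)$, where $u_c$ is the affine Taylor polynomial of $u_*$ at the rescaled centre $c$.

The new map $\tilde u$ has bounded second derivatives and is a rigid motion on each disc. Since $\partial_{\alpha\beta}u_*(c)$ is normal to the surface, the metric of $\tilde u$ is $\Id+O(\varrho^2)=\Id+O(h_k)$. With $\tilde n$ the unit normal of $\tilde u$, the deformations $\tilde u+h_kx_3\tilde n$ approximate $u_*$ with bounded energy.

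\emph{Step 4: locking.} Let $\eps_k'=1/(kN_kr_k)$ and $h_k'=\gamma\eps_k'$. After rescaling, the discs of level $k$ form a pattern that does not depend on $r_k$, up to a shift. Every segment of length $1/(2k)$ meets one of them. For large $k$, all those that meet $S$ are retained.

Let $S_k=(1/k,1-1/k)^2$, $k\ge3$. We claim that if $r_k$ is large enough, then for every shift, every $v$ with $\int\dist^2(\nabla_{h_k'}v,\SO)\le k(h_k')^2$ that is rigid on these discs is within $1/k$ of an affine function of $x'$ in $L^2(S_k\times I)$.

Otherwise we fix $k$ and take counterexamples with $r_k\to\infty$ and converging shifts. By the compactness theorem \cite[Theorem 4.1]{FJM}, a subsequence converges strongly in $W^{1,2}$, up to translations, to some $u\in W^{2,2}_{\rm iso}(S)$. This limit is affine on each disc of the limit pattern. By \cite{Pa,MP}, $u$ is $C^1$, and every point of $S$ either has a neighbourhood on which $\nabla u$ is constant, or lies on a segment with endpoints in $\partial S$ along which $\nabla u$ is constant. Any such segment through a point of $S_k$ meets a disc. So $\nabla u$ takes only countably many values on $S_k$, and by continuity it is constant there. This contradiction proves the claim.

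We choose the radii $r_k$ inductively so that the claim holds. Then a limit in measure of deformations with bounded energy along a subsequence of $(h_k')$ is affine. Since $u_*$ is not affine, the theorem follows.
\end{proof}

\appendix
\section{Appendix: proof of the decomposition theorem}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
By Lemma~\ref{lem:flowstress}, $\tau=\sigma-\sigma^m$ is a bending stress with moment zero. Let $E\in\cH$ annihilate all averages of local stresses, and set $E=0$ where $a=0$. By the Hahn--Banach theorem it suffices to prove $\langle\tau,E\rangle=0$.

\emph{Step 1: $E$ is locally compatible.} Fix $L$. Let $\Pi_\omega$ be the orthogonal projection in $L^2(B_L\times I;a_\omega\,dx)$ onto the closure of $\{\se(v):v\text{ smooth}\}$. It depends measurably on $\omega$, by Gram--Schmidt orthogonalization of the strains of polynomials. Then $a_\omega(E_\omega-\Pi_\omega E_\omega)$ is a local stress, and \eqref{eq:avg} gives $\E\int a_\omega|E_\omega-\Pi_\omega E_\omega|^2=0$. So almost surely, on every disc, $E_\omega$ is a limit in $L^2(a_\omega\,dx)$ of strains of smooth displacements. We fix a typical $\omega$ and drop it from the notation.

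\emph{Step 2: the work done along a closed curve.} Let $\sm,q,b$ be associated with $\tau$ by Lemma~\ref{lem:b}. Put $\tilde q=\rho*q$, $\tilde b=\rho*b$ and
\[
\tilde\sm(x)=\int\rho(z)\big(\sm(x+z)-z\otimes q(x+z)\big)\,dz .
\]
Then $\dv\tilde\sm=\tilde q=\nabla^\perp\tilde b=\dv(\tilde b\mathsf R)$. So $\tilde\sm-\tilde b\mathsf R$ is a smooth, stationary, square integrable, divergence-free field. Its mean is zero, because $\tau$ has moment zero and $\rho$ is even. We write its rows as $\nabla^\perp\psi_1$ and $\nabla^\perp\psi_2$. We also define
\[
t(x)=\|\tau\|_{L^2(B_\delta(x)\times I)}+\|b\|_{L^2(B_\delta(x))},\qquad\kappa(x)=\|E\|_{L^2(B_\delta(x)\times I)} .
\]
Let $\Gamma$ be a smooth Jordan curve on which $a_\delta>0$, and let $U$ be its interior. We claim that
\begin{equation}\label{eq:work}
\Big|\int_{\R^2\times I}(\rho*1_U)\,\tau:E\Big|\le C\,\sup_\Gamma(|\psi|+t)\int_\Gamma\kappa\,ds,
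\end{equation}
where $C$ depends only on $\gamma$, $\delta$ and the mollifiers, and the additive constant in $\psi$ is arbitrary.

By Assumption~\ref{ass:reg}, $a$ is bounded below on the $\delta$-neighbourhood of $\Gamma$. By Step 1 it is therefore enough to prove \eqref{eq:work} for $E=\se(v)$ with $v$ smooth. Put $w=[v_3]$ and $\theta_\alpha=[\partial_3v_\alpha]$. Korn's inequality on $B_\delta(x)\times I$ gives
\begin{equation}\label{eq:korn}
|\nabla\theta|+|\gamma\nabla w+\theta|\le C\kappa .
\end{equation}
It also shows that, up to an error of size $C\kappa(x)$ in $L^2(B_\delta(x)\times I)$, the displacement $v$ equals the infinitesimal rigid motion
\[
(y,x_3)\mapsto\Big(c+\vartheta(y-x)^\perp+x_3\theta(x),\ \ w(x)-\gamma^{-1}\theta(x)\cdot(y-x)\Big),
\]
with some $c\in\R^2$ and $\vartheta\in\R$ depending on $x$.

Let $\nu$ be the outer normal of $\Gamma$, and let $\partial_s$ be the derivative along $\nu^\perp$. Testing the equilibrium equation with $(\rho*1_U)v$ gives
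\[
\int(\rho*1_U)\,\tau:\se(v)=\int_\Gamma\int\rho(y-x)\,v(y,x_3)\cdot\tau(y,x_3)\nu(x)\,dy\,dx_3\,ds(x).
\]
Insert the rigid motion. The terms with $c$ and $\vartheta$ vanish, because $\int_I\tau_{\alpha\beta}\,dx_3=0$. What remains is
\[
\int_\Gamma\big(\theta\cdot\tilde\sm\nu+\gamma w\,\tilde q\cdot\nu\big)\,ds+O\Big(\int_\Gamma t\kappa\,ds\Big).
\]
We have $\tilde q\cdot\nu=-\partial_s\tilde b$ and $|\tilde b|\le Ct$. An integration by parts and \eqref{eq:korn} therefore allow us to replace $\gamma w\,\tilde q\cdot\nu$ by $-\tilde b\,\theta\cdot\mathsf R\nu$, with an error of the same form. The main term becomes
\[
\int_\Gamma\theta\cdot(\tilde\sm-\tilde b\mathsf R)\nu\,ds=-\int_\Gamma\theta\cdot\partial_s\psi\,ds=\int_\Gamma\psi\cdot\partial_s\theta\,ds .
\]
Now \eqref{eq:work} follows from \eqref{eq:korn}.

\emph{Step 3: choice of the curve.} Define the smooth map $\Phi$ by $\nabla\Phi_1=-(j^2)^\perp$ and $\nabla\Phi_2=(j^1)^\perp$. Its gradient is stationary with mean $\Id$. On $B_3$ consider
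\[
\Phi_L=L^{-1}\Phi(L\,\cdot),\qquad\zeta_L(x)=\big(L^{-1}\psi(Lx),\ \Phi_L(x)-x\big),
\]
where the additive constants are chosen, for each $L$, so that $\zeta_L$ has mean zero. By the ergodic theorem, $\nabla\zeta_L\wto0$ in $L^2(B_3)$ as $L\to\infty$, and $|\nabla\zeta_L|^2$ is equi-integrable. By Rellich's theorem, $\zeta_L\to0$ in $L^2(B_3)$.

Fix $\eta\in(0,\frac18)$ and let $L$ be large. On circles of radius comparable to one we have $\|\zeta\|_\infty^2\le C\|\zeta\|_{L^2}\|\zeta\|_{W^{1,2}}$. Integrating over the radius, we find $r_1\in(\frac14,\frac12)$ and $r_2\in(\frac52,3)$ with $|\zeta_L|\le\eta$ on $\partial B_{r_1}\cup\partial B_{r_2}$. Thus $|\Phi_L|<1$ on the inner circle and $|\Phi_L|>2$ on the outer one.

By Sard's theorem almost every $\ell\in(1,2)$ is a regular value of $|\Phi_L|$. For such $\ell$, the level set $\{|\Phi_L|=\ell\}$ in the annulus is a finite union of disjoint smooth Jordan curves that separates the two circles. One of these curves, $\Gamma_\ell$, surrounds $B_{r_1}$. On $L\Gamma_\ell$ we have $j\ne0$, and hence $a_\delta>0$.

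Let $g_1=\kappa(L\,\cdot)$ and $g_2=1_{\{|\zeta_L|>\eta\}}(1+|\nabla\zeta_L|)$. We have $\E[a_\delta\kappa^2]\le C\|E\|_\cH^2$, so $\E[\kappa|j|]<\infty$ by Lemma~\ref{lem:current}. Hence $\int_{B_3}g_1|\nabla\Phi_L|$ stays bounded. By equi-integrability, $\int_{B_3}g_2|\nabla\Phi_L|\to0$. The coarea formula therefore provides a regular value $\ell\in(1,2)$ with
\[
\int_{\Gamma_\ell}g_1\,ds\le C_0,\qquad\int_{\Gamma_\ell}g_2\,ds\le\eta,
\]
where $C_0$ depends neither on $\eta$ nor on $L$.

The curve $\Gamma_\ell$ has length greater than one, so it contains a point where $|\zeta_L|\le\eta$. The variation of $(|\zeta_L|-\eta)_+$ along it is at most $\eta$. Consequently
\begin{equation}\label{eq:sup}
\sup_{\Gamma_\ell}|\zeta_L|\le2\eta,\qquad\text{and in particular}\qquad\Gamma_\ell\subset\big\{\big||x|-\ell\big|\le2\eta\big\}.
\end{equation}

\emph{Step 4: conclusion.} Apply \eqref{eq:work} to $\Gamma=L\Gamma_\ell$. The function $t^2$ is bounded by the integral of a stationary integrable function over discs of radius $\delta$. Equi-integrability thus gives $\sup_{B_{3L}}t=o(L)$. With \eqref{eq:sup}, the right-hand side of \eqref{eq:work} is at most $C(2\eta L+o(L))\,C_0L$.

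On the left-hand side, $\rho*1_U$ equals one on $B_{(\ell-3\eta)L}$ and vanishes outside $B_{(\ell+3\eta)L}$. Divide by $L^2$ and let $L\to\infty$ along a sequence on which $\ell$ converges to some $\ell_0\in[1,2]$. The ergodic theorem gives
\[
\pi\ell_0^2\,|\langle\tau,E\rangle|\le C\eta\Big(C_0+\E\int_I|\tau:E|\Big).
\]
Since $\eta$ is arbitrary, $\langle\tau,E\rangle=0$.
\end{proof}

\end{document}
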